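\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{braket}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\openone}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fl}{\mathbf{f}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal tomography of time-bidirectional states with the help of rejected runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Here we determine how accurately a time-bidirectional state, which describes a particle between a preselection and a noisy postselection, can be reconstructed from $N$ experimental runs.
For every dimension $d$ and every rank $r$, we find the exact leading term of the mean infidelity, optimized over all adaptive protocols with quantum memory.
Unless the postselection effect has mean eigenvalue above $1/2$, this term equals $(r+sd\,\Gamma)/(pN)$ up to universal constants, where $s$ is the rank of the preselected state, $p$ is the postselection probability for a depolarized particle, and $\Gamma$ measures the unsharpness of the postselection.
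We also show that protocols which discard the rejected runs, as the existing schemes do, have an error of order at least $sd\,r/(pN)$.
For a sharp postselection they lose a factor of order $sd$, which can be as large as $d^2$.
Finally, we give finite-sample bounds for postselected teleportation with detection loss $\gamma\le1/2$.
Infidelity $\varepsilon$ takes $\Theta[(d^2+\gamma d^4)/\varepsilon]$ runs, up to an additive $O(d^4\log d)$, while $\Omega(d^4/\varepsilon)$ runs are necessary without the rejected runs or without quantum memory.
\end{abstract}

\maketitle

\section{Introduction}

A particle that is both pre- and postselected is described by two vectors evolving in opposite time directions~\cite{abl,av}.
This picture underlies weak measurements~\cite{dressel} and the simulation of closed timelike curves by teleportation~\cite{lloyd}.
Silva \emph{et al.}\ extended it to mixtures and showed that these can be reconstructed from measurement statistics~\cite{silva}.
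Kiktenko allowed the postselection to be an arbitrary effect, which leads to the notion of a time-bidirectional state~\cite{kiktenko}.
He constructed two tomography schemes for a single qubit, based on mutually unbiased bases and on a symmetric informationally complete (SIC) measurement.
Their statistical analysis was left open, the difficulty being that the measurement itself changes the postselection probability.

Several neighboring problems have been studied.
Massar and Popescu considered estimation conditioned on a successful postselection~\cite{massar}, and Jia gave a sufficient sample size for reconstructing temporal states with a fixed instrument~\cite{jia}.
The worst-case cost of channel tomography is now known~\cite{mele,chen1,chen2}, as is the advantage that quantum memory brings to it~\cite{bravo}.
Precision bounds for detectors are given in Ref.~\cite{das}.
These results do not determine the cost of reconstructing a given time-bidirectional state.
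In that problem the preparation and the detector are both unknown, and the detector also acts on a particle that the experimenter cannot touch.

This work has two goals.
The first is to find the optimal error for every time-bidirectional state in every dimension.
We obtain an exact expression, Eq.~\eqref{eq:exact}, and reduce it to a simple law, Eq.~\eqref{eq:law}, in which the dimension multiplies only the unsharpness of the postselection.

The second goal is to find out what is lost by discarding the rejected runs, as is done in Refs.~\cite{silva,kiktenko}.
In weak-value metrology, where a known postselection serves to estimate a coupling, discarding cannot help~\cite{ferrie}, but it can be nearly harmless~\cite{pang}.
In tomography we find that it can cost a factor of order $d^2$, although the state itself is defined by the accepted runs alone.
For postselected teleportation we prove this separation at finite sample size, Eqs.~\eqref{eq:finite} and~\eqref{eq:restricted}.

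Our tools come from quantum estimation theory.
The lower bounds are of the right logarithmic derivative type, developed for channels in Refs.~\cite{hayashi11,katariya,ouyang}.
Asymptotic attainability of channel Fisher information bounds is studied in Refs.~\cite{zhou,hayashi26}, and that of the Holevo bound for states~\cite{holevo} in, e.g., Ref.~\cite{yang}.
We prove the versions that we need, since our setting involves an inaccessible particle and singular operators.

The paper proceeds as follows.
In Sec.~\ref{sec:setting}, we formulate the problem and state the law.
In Sec.~\ref{sec:exact}, we derive the exact optimal error.
In Sec.~\ref{sec:eval}, we evaluate it and compare it with the error of protocols that discard runs.
In Sec.~\ref{sec:finite}, we treat teleportation with finite statistics.
Section~\ref{sec:concl} contains conclusions and open questions.

\section{Introducing the tomography problem}\label{sec:setting}

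\subsection{Postselection devices}

We use the experiment of Ref.~\cite{kiktenko}.
Alice prepares particles Q and A and sends Q, of dimension $d\ge2$, to Bob.
Bob couples Q to a probe and returns it.
Alice measures Q and A jointly and announces a flag: $f=1$ if the run is accepted and $f=0$ if it is rejected.

Contracting Alice's initial state with her effect for the flag $f$ over the indices of A gives an operator $W_f\ge0$ on $\mathcal H_\uparrow\otimes\mathcal H_\downarrow$.
The two factors refer to Q as received and as returned, and the total dimension is $D=d^2$.
We have
\begin{equation}
W_1=:W,\qquad W_0=\rho\otimes\id-W,
\end{equation}
where $\rho$ is the state of Q that Bob receives.
We call the pair $x=(\rho,W)$ a device.
Its time-bidirectional state is $\eta=W/t$, with $t=\Tr W>0$.

Below, operators on $\mathcal H_\uparrow$ are tensored with $\id$ when needed, and $\rho$ is inverted on its support.
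We write $P$ for the projector on this support, $P^\perp=\id-P$, and
\begin{equation}
r=\operatorname{rank}W,\qquad s=\operatorname{rank}\rho,\qquad
E=\rho^{-1/2}W\rho^{-1/2},\qquad \Gamma=r-\Tr E .
\end{equation}
Every $E$ with $0\le E\le P$ occurs, since Alice can purify $\rho$ and use the transpose of $E$ as her effect.
The unsharpness $\Gamma$ is the sum of $1-e$ over the nonzero eigenvalues $e$ of $E$.
It vanishes exactly when $E$ is a projector.

If Bob's outcome $\mu$ has Kraus operators $A_l$, it occurs together with the flag $f$ with probability $\Tr[K(\mu)W_f]$, where $K(\mu)_{i'j',ij}=\sum_l\overline{(A_l)_{j'i'}}(A_l)_{ji}$.
The operation tensor $K=\sum_\mu K(\mu)$ belongs to
\begin{equation}
\cK=\{K\ge0:\ \Tr_\downarrow K=\id\}.
\end{equation}
Conversely, for $K\in\cK$ the operators $(A_l)_{ji}=(K^{1/2})_{l,ij}$ define an isometry $\sum_l A_l\otimes\ket l$.
It leaves the flag and the probe in the state
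\begin{equation}\label{eq:probe}
\bigoplus_{f}K^{1/2}W_fK^{1/2}.
\end{equation}
The SIC scheme of Ref.~\cite{kiktenko} has the depolarizing tensor $K=\id/d$.
We denote the corresponding postselection probability by $p=t/d$.

\subsection{Protocols and their error}

Bob has $N$ runs, accepted or not.
He may use quantum memory, adapt his operations, and hold several particles at once.
Any such protocol is described by operators $T_{\omega,\fl}\ge0$~\cite{combs}, and its final outcome $\omega$ has probability
\begin{equation}
\Pr(\omega)=\sum_{\fl}\Tr[T_{\omega,\fl}W_{\fl}],\qquad W_{\fl}=W_{f_1}\otimes\dots\otimes W_{f_N}.
\end{equation}
Sums over continuous outcomes are read as integrals.
Bob outputs an estimate $\hat\eta(\omega)$, and its error is the infidelity $1-F$, where $F=\|\hat\eta^{1/2}\eta^{1/2}\|_1^2$.
The Bures distance $B$, which is the least distance between purifications, satisfies $1-F=B^2(1-B^2/4)$.

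The optimal error coefficient at a device $x$ is
\begin{equation}\label{eq:def}
\cC(x)=\inf\ \lim_{\delta\to0}\ \limsup_{N\to\infty}\ \sup_{\|y-x\|\le\delta}N\,\Ex_y[1-F].
\end{equation}
The infimum is over sequences of protocols, and $y$ ranges over devices with the same $r$ and $s$ as $x$.
The supremum excludes protocols that merely guess $x$.
Our main result is the following law.

\emph{With a universal constant $c>0$,}
\begin{equation}\label{eq:law}
c\,\frac{r+sd\,\Gamma}{p}\le\cC(x)\le\frac{r+sd\,\Gamma}{p}.
\end{equation}
\emph{The upper bound holds for every device. The lower bound holds whenever $\Tr E\le sd/2$, and in particular whenever $r\le sd/2$.}

\subsection{Information gained in $N$ runs}

Let $G_0$ and $G_1$ be operators such that $\sum_fG_fW_f=\alpha\otimes\id$ with traceless $\alpha$.
Let $\partial\Pr(\omega)$ be the derivative, generally complex, of $\Pr(\omega)$ in the direction $\partial W_f=G_fW_f$.
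We claim that
\begin{equation}\label{eq:info}
\sum_\omega\frac{|\partial\Pr(\omega)|^2}{\Pr(\omega)}\le N\Tr\Big[\bar K\sum_fG_fW_fG_f^\dagger\Big],
\end{equation}
where $\bar K\in\cK$ depends on the protocol and the device, but not on $G_f$.
The channel analogs are in Refs.~\cite{katariya,ouyang}.

Put $T_{\fl}=\sum_\omega T_{\omega,\fl}$.
Probabilities sum to one even if a different device is used in each run.
Devices span the space of pairs $(X_0,X_1)$ whose sum has the form $\alpha\otimes\id$.
Hence, for any $N$ such pairs,
\begin{equation}\label{eq:norm}
\sum_{\fl}\Tr\big[T_{\fl}\,X^{(1)}_{f_1}\otimes\dots\otimes X^{(N)}_{f_N}\big]=\prod_i\Tr\alpha^{(i)}.
\end{equation}
By the Cauchy--Schwarz inequality, the left side of Eq.~\eqref{eq:info} is at most $\sum_{\fl}\Tr[T_{\fl}\mathcal G_{\fl}W_{\fl}\mathcal G_{\fl}^\dagger]$, where $\mathcal G_{\fl}=\sum_iG^{(i)}_{f_i}$.
Terms that involve two different runs vanish by Eq.~\eqref{eq:norm}.
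The term of run $i$ is $\sum_f\Tr[K^{(i)}_fG_fW_fG_f^\dagger]$, where $K^{(i)}_f\ge0$ results from contracting all other runs with the device.
Equation~\eqref{eq:norm} with $X_0^{(i)}=-X_1^{(i)}$ gives $K_0^{(i)}=K_1^{(i)}$, and with a general pair it gives $\Tr_\downarrow K_1^{(i)}=\id$.
We take $\bar K$ to be the average of the $K_1^{(i)}$.

\section{Optimal error for an arbitrary device}\label{sec:exact}

\subsection{Noise matrix}

Let $\mathcal M$ be the real space of Hermitian operators $M$ with $\Tr\eta M=0$ whose diagonal block on $\ker\eta$ vanishes.
Choose a basis $M_1,\dots,M_n$ with $\operatorname{Re}\Tr(\eta M_aM_b)=\delta_{ab}$.
The numbers $z_a=\Tr M_a\eta'$ are coordinates on the rank-$r$ states $\eta'$ near $\eta$.
The Bures metric is smooth on this manifold and equals $|dz|^2/4$ at $\eta$~\cite{hubner,massart}.

Call $K\in\cK$ admissible if $K>0$ and $KP=PK$, and put
\begin{equation}
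V=W-W\rho^{-1}W=\rho^{1/2}E(\id-E)\rho^{1/2}.
\end{equation}
For $u\in\mathbb C^n$ and $M=\sum_au_aM_a$, we define the Hermitian matrix $Z=Z(K)$ by
\begin{equation}\label{eq:Z}
u^\dagger Zu=\Tr[VM^\dagger PK^{-1}PM]+\big\|\Tr_\downarrow(MW)\rho^{-1/2}\big\|_2^2 .
\end{equation}
The first term is the noise of the postselection and vanishes when $E$ is a projector.
The second is the noise of the preselection and does not depend on $K$.
We also use Holevo's function~\cite{holevo}
\begin{equation}\label{eq:h}
h(Z)=\Tr Z+\|\im Z\|_1=\min\{\Tr\cV:\ \cV\text{ real symmetric},\ \cV\ge Z\},
\end{equation}
where the imaginary part is taken entrywise.
It is monotone, and $\Tr Z\le h(Z)\le2\Tr Z$ for $Z\ge0$.

In this section we prove that \emph{for every device}
\begin{equation}\label{eq:exact}
\cC(x)=\frac1{4t^2}\inf_{K\ \mathrm{admissible}}h\big(Z(K)\big).
\end{equation}
\emph{The value is attained by protocols that know only $r$ and $s$ and handle one particle at a time.}

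Both halves of the proof use the operators
\begin{equation}\label{eq:G}
g=\Tr_\downarrow(MW)\rho^{-1}-\Tr(MW)\,\id,\qquad A=PK^{-1}PM,\qquad G_f=g+A(f\id-W\rho^{-1}).
\end{equation}
Here $g$ acts on $\mathcal H_\uparrow$, and $g\rho$ is traceless.
Since $(\id-W\rho^{-1})W_1=W\rho^{-1}W_0=V$, multiplication gives
\begin{equation}\label{eq:id1}
G_1W_1=gW_1+AV,\qquad G_0W_0=gW_0-AV,\qquad \sum_fG_fW_fG_f^\dagger=g\rho g^\dagger+AVA^\dagger .
\end{equation}
At the device $x$ we have $\Tr MW=0$, so that
\begin{equation}\label{eq:id2}
\Tr[M^\dagger G_1W]=\Tr\Big[K\sum_fG_fW_fG_f^\dagger\Big]=u^\dagger Zu .
\end{equation}

\subsection{Lower bound}\label{sec:lower}

We may assume $\|E\|<1$.
Indeed, every neighborhood of $x$ contains devices $(\rho,\zeta W)$ with $\zeta<1$, and this replacement can only increase $Z/t^2$.
The devices with given $r$ and $s$ then form a smooth manifold near $x$.
Choose a prior density $\pi$ on it that is the square of a smooth function supported within distance $\delta$ of $x$.

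Fix a protocol and $0<\xi<1$.
Let $\bar K$ be the tensor of Eq.~\eqref{eq:info}, averaged over the prior, and take the admissible tensor
\begin{equation}
K=(1-\xi)(P\bar KP+P^\perp\bar KP^\perp)+\xi\id/d .
\end{equation}
Since $K\ge\xi\id/d$, the error terms below are uniform in the protocol.

Fix a unit vector $u$.
Keeping $M$ and $K$ fixed, evaluate Eq.~\eqref{eq:G} at each nearby device $y$, with its own $\rho$, $W$, and $P$.
The rule $XW_f=G_fW_f$ defines a smooth complex vector field $X$ tangent to the manifold.
To see this, conjugate $W$ by $\id+\tau A(\id-W\rho^{-1})$, then conjugate both $\rho$ and $W$ by $\id+\tau g$, and normalize.
Because $A=PA$, this curve stays in the manifold, and its velocity is $X+\bar X$.
Replacing $u$ by $iu$ gives a curve with velocity $i(X-\bar X)$.

Let $e_a=\Tr M_a(\hat\eta-\eta_y)$ and $\cV_{ab}=\Ex[e_ae_b]$, where the mean includes the prior.
We integrate by parts as in the van Trees inequality~\cite{gill} and use Eq.~\eqref{eq:id2}:
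\begin{equation}
\Ex\Big[(u^\dagger e)\Big(\frac{X\Pr(\omega)}{\Pr(\omega)}+\frac{\operatorname{div}(\pi X)}{\pi}\Big)\Big]
=\Ex\big[X\Tr M^\dagger\eta_y\big]=\frac{u^\dagger Zu}{t}+O(\delta).
\end{equation}
The two terms in parentheses are uncorrelated.
The second has a finite mean square, bounded independently of $N$.
By Eqs.~\eqref{eq:info} and~\eqref{eq:id1} and the inequality $(1-\xi)P\bar KP\le PKP$, the first has mean square at most $N[u^\dagger Zu/(1-\xi)+O(\delta)]$.
Apply the Cauchy--Schwarz inequality and the bound $\max(z-a,0)^2/(z+b)\ge z-2a-b$, valid for $z,a\ge0$ and $b>0$.
As $u$ is arbitrary, we obtain
\begin{equation}\label{eq:VZ}
t^2N\,\cV\ge(1-\xi)Z(K)-[O(\delta)+o(1)]\,\id ,
\end{equation}
where $o(1)$ refers to $N\to\infty$ at fixed $\delta$.

It remains to relate $\cV$ to the infidelity.
All $\eta_y$ lie in a Bures ball of radius $O(\delta)$ around $\eta$.
An estimate outside the ball of twice this radius can be replaced by $\eta$ without increasing the error, so we may assume $B(\hat\eta,\eta_y)=O(\delta)$ from the start.
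For Hermitian $M$, comparing the closest purifications gives
\begin{equation}
|\Tr M(\hat\eta-\eta_y)|\le2B\sqrt{\Tr\eta_yM^2}+\|M\|B^2 .
\end{equation}
Hence $|e|^2\le4[1+O(\delta)](1-F)$.
Now use Eqs.~\eqref{eq:h} and~\eqref{eq:VZ}, and let $N\to\infty$, $\delta\to0$, and $\xi\to0$ in this order.
This proves the lower bound in Eq.~\eqref{eq:exact}, even with $\liminf$ in Eq.~\eqref{eq:def}.

\subsection{Optimal protocol}

Let the true device be $y=(\rho',W')$, and fix $0<\xi<1$ and a block length $m$.

\emph{Rough estimate.}
Bob spends $\lceil N^{3/4}\rceil$ runs with $K=\id/d$ and a finite informationally complete measurement of the state~\eqref{eq:probe}.
By Hoeffding's inequality, this determines $W'_0$ and $W'_1$ to within $N^{-1/3}$, except with probability $\exp[-\Omega(N^{1/12})]$.
He picks a device $x$ with ranks $r$ and $s$ that fits the data to this accuracy, so that $\delta:=\|x-y\|=O(N^{-1/3})$.
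Unprimed quantities now refer to $x$.
He also picks an admissible $K\ge\xi\id/d$ that minimizes $h(Z(K))$.

\emph{Operators for one run.}
For each Hermitian $M=M_a$, define
\begin{equation}
L_f=K(g+g^\dagger P^\perp)+PM(fP-W\rho^{-1}).
\end{equation}
The operators $L_1-L_0=PMP$ and $\Tr_\downarrow L_0=P^\perp g+g^\dagger P^\perp$ are Hermitian.
Thus $H=(L_f-L_f^\dagger)/2i$ does not depend on $f$ and lies in the space $\mathcal T=\{Y=Y^\dagger:\Tr_\downarrow Y=0\}$.
Moreover,
\begin{equation}\label{eq:mean}
\sum_f\Tr L_fW'_f=\Tr[PMPW']+\Tr_\uparrow[(P^\perp g+g^\dagger P^\perp)\rho']=\Tr MW'+O(\delta^2).
\end{equation}
The last step uses $P^\perp W'P^\perp=O(\delta^2)$ and $P^\perp W'P=P^\perp\rho'\rho^{-1}W+O(\delta^2)$.
Both follow from $W'=\rho'\rho'^{-1}W'$ and $P^\perp\rho'=O(\delta)$.
At $y=x$ the mean~\eqref{eq:mean} is zero.

Extend $L_f$ and $H$ linearly to complex $u$.
Since $L_fP=KG_fP$, Eq.~\eqref{eq:id2} gives
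\begin{equation}\label{eq:second}
\sum_f\Tr[W_fL_f^\dagger K^{-1}L_f]=u^\dagger Zu .
\end{equation}
So the operator $\bigoplus_fK^{-1/2}L_fK^{-1/2}$ has the desired mean and second moment in the state~\eqref{eq:probe}.
It is not Hermitian, however, and the next step corrects this.

\emph{Blocks of runs.}
Let $\pi$ now be a probability density on $\mathcal T$ that is the square of a smooth function supported on $\|Y\|\le\xi^2/d$.
On its support $K_Y=K+Y$ belongs to $\cK$ and satisfies $K_Y\ge(1-\xi)K$.
For a string $\fl$ of $m$ flags, put
\begin{equation}
\mathbf L_{\fl}(Y)=\sum_{j=1}^mK_Y^{\otimes(j-1)}\otimes L_{f_j}\otimes K_Y^{\otimes(m-j)}+i\,\frac{\partial_H\pi}{\pi}\,K_Y^{\otimes m},
\end{equation}
where $\partial_H$ is the derivative in $Y$ along $H$.
Let $\mathbf K$ and $\mathbf L_{\fl}$ be the averages of $K_Y^{\otimes m}$ and $\mathbf L_{\fl}(Y)$ over $\pi$.
For real $u$, the anti-Hermitian part of $\pi\mathbf L_{\fl}(Y)$ is the total derivative $i\,\partial_H(\pi K_Y^{\otimes m})$.
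Therefore $\mathbf L_{\fl}$ is Hermitian.

Bob can realize $\mathbf K$ one run at a time.
By Carath\'eodory's theorem it is a finite mixture $\sum_lq_lK_l^{\otimes m}$.
He prepares a control $\sum_l\sqrt{q_l}\ket l$ and in each run applies the isometry of $K_l$.
His memory ends in $RW'_{\fl}R^\dagger$, where $R=\sum_l\sqrt{q_l}\ket l\otimes(K_l^{1/2})^{\otimes m}$.
Since $R^\dagger R=\mathbf K$, up to a known isometry he holds
\begin{equation}
\sigma_y=\bigoplus_{\fl}\mathbf K^{1/2}W'_{\fl}\,\mathbf K^{1/2}.
\end{equation}

Let $O_a=\bigoplus_{\fl}\mathbf K^{-1/2}\mathbf L_{\fl}\mathbf K^{-1/2}$ be the observable built from $M_a$.
As $\partial_H\pi$ integrates to zero, Eq.~\eqref{eq:mean} gives
\begin{equation}\label{eq:blockmean}
\Tr\sigma_yO_a=mt\,\Tr M_a\eta_y+O(m\delta^2).
\end{equation}
Let $\Omega_{ab}=\Tr\sigma_xO_aO_b$.
The map $(L,K)\mapsto L^\dagger K^{-1}L$ is jointly operator convex, so
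\begin{equation}\label{eq:blockvar}
u^\dagger\Omega u\le\int\pi\sum_{\fl}\Tr\big[W_{\fl}\,\mathbf L_{\fl}(Y)^\dagger(K_Y^{-1})^{\otimes m}\mathbf L_{\fl}(Y)\big]\,dY
\le\frac{m}{1-\xi}\,u^\dagger Zu+c_\xi|u|^2 .
\end{equation}
In the second step, each cross term contains the factor $\sum_f\Tr L_fW_f=0$ or its conjugate.
The $m$ diagonal terms are bounded by Eq.~\eqref{eq:second}.
The remaining term is $\int|\partial_H\pi|^2/\pi\le c_\xi|u|^2$, with $c_\xi$ independent of $m$.

\emph{Joint readout.}
The remaining runs give $\ell=[1-o(1)]N/m$ blocks.
Bob measures the observables $\bar O_a=\ell^{-1/2}\sum_{j=1}^\ell O_a^{(j)}$ together, in the manner of Arthurs and Kelly~\cite{ak}.
He takes $n$ pointers with coordinates $\mathcal Q_a$ and momenta $\mathcal P_a$ in a real centered Gaussian wave function.
The coordinate covariance is $S=\frac12|\im\Omega|+\id$, where $|\cdot|$ is the matrix absolute value, and the momentum covariance is $S^{-1}/4$.
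He applies $\exp(-i\mathcal P\cdot\bar O)$ and reads the coordinates, which in the Heisenberg picture are
\begin{equation}
\mathcal Q_a+\int_0^1e^{i\tau\mathcal P\cdot\bar O}\bar O_ae^{-i\tau\mathcal P\cdot\bar O}d\tau
=\mathcal Q_a+\bar O_a+\frac i2\sum_b\mathcal P_b[\bar O_b,\bar O_a]+O\big(|\mathcal P|^2/\sqrt\ell\big).
\end{equation}
The commutator is an average over $\ell$ independent blocks, so it equals $2i\im\Omega_{ba}+o(1)$ in mean square.
The three leading terms are then uncorrelated.
The total mean square deviation of the readings from $\sqrt\ell\,\Tr\sigma_yO_a$ is therefore
\begin{equation}
\Tr S+\Tr\Omega+\tfrac14\Tr\big(S^{-1}|\im\Omega|^2\big)+o(1)\le h(\Omega)+n+o(1).
\end{equation}

Dividing the readings by $mt\sqrt\ell$ gives an estimate $\hat z$ of the coordinates of $\eta_y$.
By Eq.~\eqref{eq:blockmean}, the systematic error is $O(\delta^2)=o(N^{-1/2})$.
If $|\hat z|>N^{-1/4}$, Bob replaces $\hat z$ by zero, which for large $N$ only reduces its error.
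He outputs the state with coordinates $\hat z$.
By Eq.~\eqref{eq:blockvar} and the monotonicity of $h$,
\begin{equation}
N\,\Ex_y[1-F]\le\frac1{4t^2}\,\frac{\min_{K\ge\xi\id/d}h(Z(K))}{1-\xi}+O(1/m)+o(1).
\end{equation}
The first term is continuous in the device, so it may be evaluated at $y$, and it decreases to the right side of Eq.~\eqref{eq:exact} as $\xi\to0$.
The error terms are uniform on compact sets of devices with given $r$ and $s$.
Letting $\xi\to0$ and $m\to\infty$ slowly enough with $N$ completes the proof of Eq.~\eqref{eq:exact}.

\section{Evaluating the optimal error}\label{sec:eval}

\subsection{States of arbitrary rank}

Let $W\ket j=w_j\ket j$ with $w_1\ge\dots\ge w_D$, and let the first $sd$ eigenvectors span the range of $P$.
For $k\le r$, put
\begin{equation}
E_k=w_k\rho^{-1/2}\ket k\!\bra k\rho^{-1/2},\qquad\gamma_k=1-\Tr E_k,\qquad
\Theta_k=\gamma_kPK^{-1}P+\id\otimes\Tr_\uparrow E_k .
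\end{equation}
Then $\sum_kE_k=E$, $\sum_k\gamma_k=\Gamma$, and $\bra kV\ket k=\gamma_kw_k$, so $0\le\gamma_k\le1$.
For $M=\ket v\!\bra k$, the right side of Eq.~\eqref{eq:Z} equals $w_k\bra v\Theta_k\ket v$ if $k\le r$ and zero otherwise.

Consider the operators $\sqrt{t/(w_j+w_k)}\,(\zeta\ket j\!\bra k+\mathrm{H.c.})$ with $k\le r$, $j>k$, and $\zeta\in\{1,i\}$.
They are orthonormal and lie in $\mathcal M$.
Together with the operators $\sqrt{t/w_k}\ket k\!\bra k$, they form an orthonormal basis of a space that contains $\mathcal M$.
Summing the nonnegative form~\eqref{eq:Z} over the smaller and the larger family gives
\begin{equation}\label{eq:sandwich}
\sum_{k\le r}\sum_{j\ne k}\frac{w_k\bra j\Theta_k\ket j}{w_j+w_k}\le\frac{\Tr Z}{2t}\le\sum_{k\le r}\sum_{j}\frac{w_k\bra j\Theta_k\ket j}{w_j+w_k}.
\end{equation}
For $K=\id/d$, the right side is at most $\sum_k\Tr\Theta_k=d(sd\,\Gamma+\Tr E)$.
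With $h(Z)\le2\Tr Z$ and $t=pd$, this proves the upper bound in Eq.~\eqref{eq:law}.
The lower bound follows from the left side, as shown in the Appendix.

\subsection{Special cases: pure states}

For $r=1$, the unsharpness $\Gamma=\gamma$ is a detection loss.
The space $\mathcal M$ consists of the operators $\ket v\!\bra1+\mathrm{H.c.}$ with $\ket v$ orthogonal to $\ket1$.
Let $\theta_j$ be the eigenvalues of $\Theta_1$ compressed to $\ker\eta$.
In the corresponding basis, $Z$ is a direct sum of blocks $t\theta_j\left(\begin{smallmatrix}1&i\\-i&1\end{smallmatrix}\right)$, each of which contributes $4t\theta_j$ to $h(Z)$.
Therefore
\begin{equation}\label{eq:pure}
\cC=\frac1t\inf_K\Tr\big[(\id-\eta)\big(\gamma PK^{-1}P+\id\otimes\Tr_\uparrow E\big)\big].
\end{equation}
Put $\nu=sd$.
Since $\Tr PK=s$, the Cauchy--Schwarz inequality gives $\Tr[(P-\eta)K^{-1}]\ge(\nu-1)^2/s$.

The first example is an ordinary two-state vector.
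Here $\rho=\psi$ and $W=(1-\gamma)\psi\otimes\phi$, with rank-one projectors $\psi$ and $\phi$, so $\nu=d$.
The bound above is approached as $K\to\id\otimes(\id-\phi)/(d-1)$.

The second example is a maximally entangled generalized two-state vector,
\begin{equation}\label{eq:tele}
\rho=\id/d,\qquad W=(1-\gamma)\phi/d,
\end{equation}
where $\phi$ projects on a maximally entangled vector, so $\nu=d^2$.
The bound is approached as $K\to d(\id-\phi)/(D-1)$.

In both examples Eq.~\eqref{eq:pure} becomes
\begin{equation}\label{eq:examples}
\cC=(\nu-1)+\frac{\gamma}{1-\gamma}(\nu-1)^2 .
\end{equation}
For the device~\eqref{eq:tele} without loss, this is $D-1$, the coefficient for ordinary tomography of a pure state in dimension $D$~\cite{hayashi98}.
Each run is thus worth a full copy of $\eta$, although a depolarized particle is accepted only once in $d^2$ runs.

\subsection{Price of discarding the rejected runs}\label{sec:discard}

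We call a protocol postselective if it consists of steps of the following kind.
Bob chooses an interaction with a fresh probe, possibly depending on earlier data, and repeats it until a run is accepted.
He retains the accepted probe and no record of the rejected runs.
The retained probes may be stored and measured jointly.
A protocol that has not finished after $N$ runs is charged infidelity one.
The schemes of Refs.~\cite{silva,kiktenko}, run until a prescribed number of outcomes has been kept, are of this type.

Let $\cC_{\rm ps}$ be the coefficient~\eqref{eq:def} restricted to postselective protocols.
\emph{For every device,}
\begin{equation}\label{eq:ps}
\cC_{\rm ps}\ge c\,\frac{sd\,r}{p},
\end{equation}
\emph{and in the two examples above $\cC_{\rm ps}\ge(\nu-1)^2/(1-\gamma)$.}

The proof is to add loss.
The device $(\rho,\zeta W)$ acts as $x$ with probability $\zeta$ and rejects otherwise.
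A postselective protocol does not notice the extra rejections.
Among $(1+\xi)N/\zeta$ runs of the new device, at least $N$ act as $x$, except with probability exponentially small in $N$.
If $\|E\|<1$, the rescaling maps neighborhoods of $x$ onto neighborhoods of $(\rho,\zeta W)$, and letting $\xi\to0$ gives
\begin{equation}
\cC_{\rm ps}(\rho,W)\ge\zeta\,\cC(\rho,\zeta W).
\end{equation}
The new device has postselection probability $\zeta p$ and unsharpness $r-\zeta\Tr E$.
For $\zeta\le1/2$ it satisfies the condition for the lower bound in Eq.~\eqref{eq:law}.
Letting $\zeta\to0$ in Eqs.~\eqref{eq:law} and~\eqref{eq:examples} proves both claims.
If $\|E\|=1$, we first pass to a nearby device, as in Sec.~\ref{sec:lower}.

For every sharp device we thus have $\cC_{\rm ps}/\cC\ge c\,sd$.
For the lossless device~\eqref{eq:tele} the ratio is at least $d^2-1$.
Already for a qubit, $\cC=3$ while $\cC_{\rm ps}\ge9$.

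\section{Finite statistics in postselected teleportation}\label{sec:finite}

The device~\eqref{eq:tele} teleports the particle that Bob returns back to the moment at which he received it~\cite{lloyd}, rotated by a unitary that is determined by $\phi$.
Suppose that $\gamma\le1/2$ is known and that the maximally entangled projector $\phi$ is unknown.
Let $N_*$ be the least number of runs that gives mean infidelity at most $\varepsilon$ for every $\phi$.

\emph{There are universal constants $C,c'>0$ such that, for all $d\ge2$ and $0<\varepsilon\le1/34$,}
\begin{equation}\label{eq:finite}
\frac{d^2+\gamma d^4}{128\,\varepsilon}\le N_*\le C\Big(\frac{d^2+\gamma d^4}{\varepsilon}+d^4\log d\Big).
\end{equation}
\emph{Every postselective protocol, and every protocol without quantum memory between runs, needs}
\begin{equation}\label{eq:restricted}
N\ge c'\,d^4/\varepsilon .
\end{equation}
The two sides of Eq.~\eqref{eq:finite} match when $\varepsilon\le(\gamma+d^{-2})/\log d$.
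If in addition $\gamma\le d^{-2}$, the advantage over Eq.~\eqref{eq:restricted} is of order $d^2$.

\subsection{Protocol based on the rejected probes}

Let $\Delta(\phi,\phi')=(1-\Tr\phi\phi')^{1/2}$, which is a metric.
We halve the error in stages, as is done for unitaries in Ref.~\cite{hkot}.
Suppose Bob knows a maximally entangled projector $\chi$ with $\Delta(\chi,\phi)\le\delta\le1$.
He uses a fresh probe in each run, with
\begin{equation}
K=d\,\frac{\id+\lambda\chi}{D+\lambda}\in\cK,\qquad\lambda=\frac1{\delta^2+\gamma+1/D}\le D .
\end{equation}
The rejected block of the state~\eqref{eq:probe} is $\tau_\phi=K^{1/2}W_0K^{1/2}$.
Since $dW_0\le\id$ and $d\Tr\chi W_0\le\gamma+\delta^2$,
\begin{equation}\label{eq:small}
\|\tau_\phi\|=\|W_0^{1/2}KW_0^{1/2}\|\le\frac{1+\lambda(\gamma+\delta^2)}{D+\lambda}\le\frac2D .
\end{equation}

This block depends strongly on $\phi$.
Let $X=\phi-\phi'$ and $\Delta=\Delta(\phi,\phi')$.
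Then $\Tr X^2=2\Delta^2$ and $X^2\ge\Delta^2\phi$.
Using $\lambda\delta^2\le1$, we find
\begin{equation}
\|\tau_\phi-\tau_{\phi'}\|_2^2\ge\frac{(1-\gamma)^2}{(D+\lambda)^2}\big(\Tr X^2+2\lambda\Tr\chi X^2\big)\ge\frac{\lambda\Delta^2}{8D^2}.
\end{equation}
The difference has rank at most two, so
\begin{equation}\label{eq:sep}
\|\tau_\phi-\tau_{\phi'}\|\ge\frac{\sqrt\lambda\,\Delta}{4D}.
\end{equation}
The signal is amplified by $\sqrt\lambda$, while the norm~\eqref{eq:small}, which sets the noise, stays of order $1/D$.

Bob replaces each \emph{accepted} probe by one fixed extra level.
Each run then gives him a state of dimension $D+1$ that contains the block $\tau_\phi$.
We use two known facts.
There is a channel that converts $\ell$ copies of any state into $\ell$ copies of one uniformly random purification $\Psi$ of it~\cite{twz,pstw}.
The covariant measurement of these copies returns a unit vector $\hat\Psi$ with density proportional to $|\langle\hat\Psi|\Psi\rangle|^{2\ell}$~\cite{hayashi98}.
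Up to a phase, $\hat\Psi$ is thus the normalization of $\Psi+\Xi/\sqrt\beta$.
Here $\Xi$ is a standard complex Gaussian vector orthogonal to $\Psi$, and $\beta$ is gamma distributed with shape $\ell+1$.

We view these vectors as square matrices and bound the error in operator norm, in the spirit of Refs.~\cite{hkot,mele}.
Let $k\ge1$ and $\ell\ge C_1D(D+k)$, with a large constant $C_1$.
Standard Gaussian tail bounds~\cite{vershynin} give, with probability at least $1-e^{-k}$,
\begin{equation}
\beta\ge\ell/2,\qquad\|\Xi\|^2=O(D+k),\qquad\|\Xi\|_2^2=O\big(D(D+k)\big).
\end{equation}
Let $\Psi_0$ consist of the rows of the rejected block, so that $\Psi_0\Psi_0^\dagger=\tau_\phi$.
By Eq.~\eqref{eq:small},
\begin{equation}
\|\hat\Psi_0-\Psi_0\|\le\|\Psi_0\|\frac{\|\Xi\|_2^2}{\beta}+\frac{\|\Xi\|}{\sqrt\beta}=O\Big(\sqrt{\frac{D+k}{\ell}}\Big),\qquad
\|\hat\Psi_0\hat\Psi_0^\dagger-\tau_\phi\|=O\Big(\sqrt{\frac{D+k}{D\ell}}\Big).
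\end{equation}
Among the maximally entangled $\phi'$ with $\Delta(\chi,\phi')\le\delta$, Bob selects one whose $\tau_{\phi'}$ is closest to $\hat\Psi_0\hat\Psi_0^\dagger$.
By Eq.~\eqref{eq:sep}, it lies within $\delta/2$ of $\phi$ once
\begin{equation}\label{eq:stage}
\ell\ge C_1\frac{D(D+k)}{\lambda\delta^2}=C_1D(D+k)\Big(1+\frac{\gamma+1/D}{\delta^2}\Big).
\end{equation}

He starts from an arbitrary $\chi$ and performs stages $j=0,\dots,J-1$ with $\delta=2^{-j}$ and $k=3(J-j)$.
If the first failure occurs at stage $j$, the final distance is at most $3\cdot2^{-j}$, because each stage moves the estimate by at most its own $\delta$.
The mean infidelity is therefore at most
\begin{equation}
4^{-J}+9\sum_{j<J}4^{-j}8^{-(J-j)}\le10\cdot4^{-J}.
\end{equation}
The sum of the costs~\eqref{eq:stage} is $O[D^2J+DJ^2+(D+\gamma D^2)4^J]$.
Take the least $J$ with $4^J\ge10/\varepsilon$.
Since $J^2\le4^J$ and $J=O(\log D+4^J/D)$, this proves the upper bound in Eq.~\eqref{eq:finite}.

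\subsection{Lower bounds}

In this subsection the loss may be any $\gamma<1$.
Let $H_1,\dots,H_{D-1}$ be traceless Hermitian operators on $\mathcal H_\uparrow$ with $\Tr H_aH_b=d\delta_{ab}$, and put $\partial_a\phi=i[H_a,\phi]$.
We have $\sum_aH_a^2=(D-1)\id$ and $\sum_aH_a\phi H_a=\id-\phi$.
For $F=\Tr\hat\eta\phi$ these identities give
\begin{equation}
-\sum_a\partial_a^2F=2(DF-1),\qquad\sum_a(\partial_aF)^2\le4(\Tr\hat\eta^2\phi-F^2)\le4(1-F).
\end{equation}
Draw $\phi$ from the invariant distribution, and let $\mathcal I=\Ex\sum_a[\partial_a\ln\Pr(\omega)]^2$.
Integration by parts and the Cauchy--Schwarz inequality yield
\begin{equation}
2(D\,\Ex F-1)=\Ex\sum_a\partial_aF\,\partial_a\ln\Pr(\omega)\le2\sqrt{\mathcal I\,\Ex[1-F]} .
\end{equation}
Since $D\ge4$, mean infidelity $\varepsilon\le1/2$ requires
\begin{equation}\label{eq:need}
\mathcal I\ge\frac{D^2}{16\,\varepsilon}.
\end{equation}

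We can write $\partial_aW_f=G_fW_f+\mathrm{H.c.}$ in two ways, and both are allowed in Eq.~\eqref{eq:info}.
In either case $\partial_a\Pr(\omega)$ is twice the real part of the derivative that appears there.
The choice $G_0=G_1=iH_a$ gives $\mathcal I\le4N(D-1)$.
For $\gamma>0$, the choice $G_1=iH_a$, $G_0=-i(1-\gamma)H_a\phi/\gamma$ gives
\begin{equation}
\sum_{a,f}G_fW_fG_f^\dagger=\frac{1-\gamma}{\gamma d}(\id-\phi),\qquad\mathcal I\le4N\,\frac{1-\gamma}{\gamma}.
\end{equation}
With Eq.~\eqref{eq:need}, we obtain
\begin{equation}\label{eq:Nlow}
N\ge\frac1{64\,\varepsilon}\max\Big\{D,\ \frac{\gamma D^2}{1-\gamma}\Big\},
\end{equation}
which implies the lower bound in Eq.~\eqref{eq:finite}.

Next take a postselective protocol, and add loss with $\zeta=1/2$ as in Sec.~\ref{sec:discard}.
By Chebyshev's inequality, $4N$ runs of the new device contain $N$ runs of the original one, except with probability $1/N$.
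By Eq.~\eqref{eq:Nlow}, $1/N\le16\varepsilon$.
We therefore have a protocol with $4N$ runs and mean infidelity at most $17\varepsilon\le1/2$ for a device with loss at least $1/2$.
Applying Eq.~\eqref{eq:Nlow} to it proves Eq.~\eqref{eq:restricted} for postselective protocols.

Finally, suppose Bob measures each probe, accepted or rejected, before the next run.
Given the past, an outcome with flag $f$ has probability $\Tr TW_f$, where for each $f$ the operators $T\ge0$ sum to the same $K\in\cK$.
As in the Gill--Massar argument~\cite{gm}, positivity of $T$ gives
\begin{equation}
\sum_a(\partial_a\Tr TW_f)^2\le\frac{4(1-\gamma)^2}{D}\Tr[\phi T(\id-\phi)T]\le4\Tr(TW_1)\Tr(TW_0).
\end{equation}
Dividing by $\Tr TW_f$ and summing over outcomes and flags bounds the information from one run by $4\Tr K(W_0+W_1)=4$.
The chain rule for Fisher information gives $\mathcal I\le4N$.
With Eq.~\eqref{eq:need}, this completes the proof of Eq.~\eqref{eq:restricted}.

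\section{Conclusion and outlook}\label{sec:concl}

We have determined the optimal asymptotic error of tomography for time-bidirectional states of any dimension and rank, with every run counted.
It has a contribution from the preselection and a contribution from the postselection, and the second vanishes when the postselection is sharp.
A protocol that discards the rejected runs is blind to added loss, so it cannot benefit from sharpness.
For postselected teleportation, the resulting gap of order $d^2$ is reached after $O(d^4\log d)$ runs, by a protocol that measures only the rejected probes.

Some questions remain open.
The general law is asymptotic and assumes known ranks, and we have not optimized the constant $c$.
How many runs does a general device need before the law applies?
Is the additive term $d^4\log d$ in Eq.~\eqref{eq:finite} necessary?
Our protocols also assume a noiseless quantum memory, and we have not counted gates.
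How much of the advantage survives with the small, noisy memory of a present-day processor?

\appendix*
\section{Lower bound in Eq.~\eqref{eq:law}}

Let $\nu=sd$ and $\Tr E\le\nu/2$.
Write the left side of Eq.~\eqref{eq:sandwich} as $\Sigma_1+\Sigma_2$, according to the two terms of $\Theta_k$.
Both sums are nonnegative, and $2t\,\cC\ge\inf_K\Sigma_1+\Sigma_2$.

\emph{Postselection term.}
Let $\Gamma_j$ be the sum of $\gamma_k$ over $k<j$, $k\le r$.
For these $k$ we have $w_k/(w_j+w_k)\ge1/2$.
We also have $\bra jK^{-1}\ket j\ge1/\bra jK\ket j$ and $\sum_{j\le\nu}\bra jK\ket j=s$.
Hence
\begin{equation}
\Sigma_1\ge\frac12\sum_{j\le\nu}\Gamma_j\bra jK^{-1}\ket j\ge\frac1{2s}\Big(\sum_{j\le\nu}\sqrt{\Gamma_j}\Big)^2 .
\end{equation}
If $j-1\ge2\nu/3$, then $\Gamma_j\ge\min\{\Gamma,\,j-1-\Tr E\}\ge\Gamma/6$, because $\Gamma\le\nu$.
For $\nu\ge3$ there are $\lfloor\nu/3\rfloor\ge\nu/5$ such indices $j\le\nu$, so
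\begin{equation}\label{eq:S1}
\Sigma_1\ge d\,\nu\Gamma/300 .
\end{equation}

\emph{Preselection term.}
Let $\rho_1\le\dots\le\rho_d$ be the eigenvalues of $\rho$, with eigenvectors $\ket{\rho_i}$.
Put $\pi_{ki}=\Tr[(\ket{\rho_i}\!\bra{\rho_i}\otimes\id)E_k]$, so that $\sum_i\pi_{ki}=1-\gamma_k$ and $\sum_i\pi_{ki}\rho_i=w_k$.
Let $q=\lfloor d/2\rfloor$ and $\mu=\sum_k\sum_{i\le q}\pi_{ki}$.
We bound $\Sigma_2$ in two ways, one useful for small $\mu$ and the other for large $\mu$.

The function $\varphi(w)=\sum_{i=1}^dw/(\rho_i+w)$, with $\varphi(0)=0$, is concave and at most $d$.
It satisfies $\varphi(\rho_i)\ge i/2$ if $\rho_i>0$, while $\pi_{ki}=0$ if $\rho_i=0$.
Jensen's inequality gives $\varphi(w_k)\ge\frac12\sum_ii\,\pi_{ki}$.
Moreover, $W\le\rho\otimes\id$ implies $w_k(W+w_k)^{-1}\ge w_k(\rho+w_k)^{-1}\otimes\id$, and the omitted term $j=k$ is at most $(1-\gamma_k)/2$.
Therefore
\begin{equation}\label{eq:S2a}
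\Sigma_2\ge\sum_k(1-\gamma_k)\Big[\varphi(w_k)-\frac12\Big]\ge\frac12\sum_{k,i}(i-1)\pi_{ki}-d\,\Gamma\ge\frac q2(r-\Gamma-\mu)-d\,\Gamma .
\end{equation}

For the second bound, keep only the terms with $j>r$.
The operator $E'=\sum_{i\le q}\bra{\rho_i}E\ket{\rho_i}$ on $\mathcal H_\downarrow$ has trace $\mu$ and satisfies $E'\le\Tr_\uparrow E$ and $E'\le q\id$.
Thus
\begin{equation}\label{eq:S2b}
\Sigma_2\ge\sum_{j>r}\bra j\id\otimes E'\ket j\ge d\mu-qr\ge q(2\mu-r).
\end{equation}
Adding four times Eq.~\eqref{eq:S2a} to Eq.~\eqref{eq:S2b} eliminates $\mu$.
With $d/3\le q\le d/2$, we get $\Sigma_2\ge d(r/15-\Gamma)$.

\emph{Combining the terms.}
For $\nu\ge3$, this bound and Eq.~\eqref{eq:S1} give
\begin{equation}
2p\,\cC\ge\frac{\nu\Gamma}{600}+\frac{\Gamma}{200}+\max\Big\{\frac r{15}-\Gamma,\,0\Big\}\ge\frac{\nu\Gamma}{600}+\frac r{3000}.
\end{equation}
For $\nu=2$ we have $s=1$ and $d=2$.
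Then $\Sigma_1\ge\gamma_1/2$, and the terms with $j>\nu$ give $\Sigma_2\ge\Tr E\ge1-\gamma_1$.
Hence $p\,\cC\ge1/8$, while $r+\nu\Gamma\le6$.
In all cases Eq.~\eqref{eq:law} holds with $c=1/6000$.

\end{document}
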